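\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\P{{\mathcal P}}
\def\F{{\mathcal F}}
\def\U{{\mathcal U}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Cl{C_\lambda}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title[Generic properties and continuous models]
{Generic continuous measure-preserving maps have the ergodic properties of generic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobok, \v Cin\v c, Oprocha and Troubetzkoy proved that a generic continuous Lebesgue measure-preserving interval map has zero entropy. We show that an isomorphism-invariant property is generic for such maps if and only if it is generic for automorphisms of a Lebesgue space. The same holds on every compact connected manifold and every finite connected graph. We also show that every measure-preserving transformation of infinite order, invertible or not, is isomorphic to such a map, and we determine the closure of the set of its continuous models. In particular there are interval maps which are invertible a.e.\ and have positive entropy, which answers a question of the same authors. On the interval, a single generic map is topologically conjugate to models of all these transformations.
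\end{abstract}

\maketitle

\section{Introduction}

The automorphisms of a non-atomic Lebesgue probability space form a Polish group in the weak topology, and much is known about its generic element. For instance, it is weakly mixing \cite{Ha} and has zero entropy \cite{Ro}. Katok and Stepin \cite{KS2} obtained the same properties for generic volume-preserving homeomorphisms in dimension at least $2$. Alpern \cite{Al} explained this by a transfer theorem: ergodic properties which are generic for automorphisms are generic for these homeomorphisms (see also \cite{AP} and \cite[Th\'eor\`eme 6.13]{Gu}).

Far less is known for non-invertible continuous maps. Let $I:=[0,1]$, and let $\Cl$ be the space of continuous self-maps of $I$ preserving the Lebesgue measure $\lambda$, with the uniform metric $\rho$. Bobok and Troubetzkoy \cite{BT} showed that a generic $f\in\Cl$ is weakly mixing. Bobok, \v Cin\v c, Oprocha and Troubetzkoy \cite[Theorem 1]{BCOT} showed that it has zero entropy, and so is invertible a.e. For full branch piecewise monotone maps the latter result goes back to Parry \cite{Pa} and to Friedland and Weiss \cite{FW}.

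We identify all generic ergodic properties, and not only on the interval. Throughout, $M$ is a compact connected subset of a Euclidean space which is a retract of one of its neighborhoods. This covers all compact connected manifolds, with or without boundary, and all finite connected graphs and polyhedra. We fix a non-atomic Borel probability measure $\lambda$ on $M$ with full support; on $I$ we take the Lebesgue measure. Let $\Cl(M)$ be the Polish space of continuous $\lambda$-preserving self-maps of $M$ with the metric $\rho$, and let $\Aut$ be the automorphism group of the measure space $(M,\lambda)$.

A \emph{system} is a measure-preserving transformation $T$ of a non-atomic standard probability space $(X,\mu)$. It need not be invertible or ergodic. An \emph{ergodic property} is any property of systems which is invariant under isomorphism mod $0$. It is \emph{generic} in a space of maps if it holds on a dense $G_\delta$ subset.

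\begin{theorem}\label{thm1}
For every ergodic property the following are equivalent.
\begin{enumerate}
\item It is generic in $\Aut$.
\item It is generic in $\Cl(M)$.
\item It holds on some non-meager Borel subset of $\Cl(M)$.
\end{enumerate}
\end{theorem}

No regularity of the property is assumed. The genericity result of \cite{BCOT} is the case of $M=I$ and zero entropy. The equivalence of (2) and (3) is a zero-one law for $\Cl(M)$, analogous to that of Glasner and King \cite{GK} for $\Aut$.

Theorem~\ref{thm1} rests on a realization theorem. A \emph{model} of a system $T$ on $M$ is a map $f\in\Cl(M)$ such that $(M,\lambda,f)$ is isomorphic to $T$. We say that $T$ has \emph{infinite order} if $\mu(\Fix(T^k))<1$ for all $k\ge1$, and that $T$ is \emph{aperiodic} if $\mu(\Fix(T^k))=0$ for all $k\ge 1$.

\begin{theorem}\label{thm2}
Let $T$ be a system of infinite order. A map $g\in\Cl(M)$ is a uniform limit of models of $T$ if and only if
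\begin{equation}\label{e:H}
\mu\Big(\bigcup_{k\in K}\Fix(T^k)\Big)\le\lambda\Big(\bigcup_{k\in K}\Fix(g^k)\Big)
\quad\text{for all finite }K\subset\N .
\end{equation}
In particular, every system of infinite order has a model on $M$, and the models of a system are dense in $\Cl(M)$ if and only if the system is aperiodic.
\end{theorem}

On the interval all these systems occur in one topological conjugacy class.

\begin{theorem}\label{thm3}
There is a dense $G_\delta$ set $\U\subset\Cl$ with the following property. For every $f\in\U$ and every system $T$ of infinite order there is an increasing homeomorphism $h$ of $I$ such that $h\circ f\circ h^{-1}$ is a model of $T$. If $T$ is aperiodic, then $h$ can be taken arbitrarily close to $\id$.
\end{theorem}

Here are some concrete consequences.

\begin{corollary}\label{cor}
The following assertions hold.
\begin{enumerate}
\item A generic $f\in\Cl(M)$ is invertible a.e., has zero entropy, is weakly mixing and rigid, and has simple singular spectrum. It has measurable roots of all orders and embeds in a measurable flow.
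\item For each $c\in[0,\infty]$, the ergodic maps which are invertible a.e.\ and have entropy $c$ are dense in $\Cl(M)$.
\item A system has a model on $I$ if and only if it has infinite order, or is the identity, or is an involution whose fixed points form a null set.
\end{enumerate}
\end{corollary}

\begin{proof}
The properties in (1) are generic in $\Aut$ by \cite{Ro,Ha,KS1,Ki,RS}, so Theorem~\ref{thm1} applies. For (2), apply Theorem~\ref{thm2} to an irrational rotation if $c=0$, and to a two-sided Bernoulli shift otherwise. For (3), a map $f\in\Cl$ with $f^k=\id$ a.e.\ is a homeomorphism, hence equals $\id$ or $1-\id$. Every involution with a null set of fixed points is isomorphic to $1-\id$, and the remaining case is Theorem~\ref{thm2}.
\end{proof}

Part (2) gives a negative answer to the question in \cite[Remark 4]{BCOT} of whether invertibility a.e.\ forces zero entropy in $\Cl$.

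The closest precedents for Theorems~\ref{thm2} and~\ref{thm3} concern invertible systems in dimension at least $2$. Lind and Thouvenot \cite{LT} realized ergodic automorphisms of finite entropy as area-preserving homeomorphisms of the torus. Chandgotia and Meyerovitch \cite{CM} showed that a generic measure-preserving homeomorphism of a compact connected manifold of dimension at least $2$ has fully supported invariant measures isomorphic to all aperiodic automorphisms. In another direction, Eisner \cite{Ei} and Akin and Weiss \cite{AW} showed that invertibility is generic among all measurable measure-preserving maps, and \cite{AW} also treats continuous maps of Cantor spaces. These arguments approximate by invertible maps of the same category, which is impossible in $\Cl$.

\begin{remark}
Connectedness is needed in Theorems~\ref{thm1} and~\ref{thm2}, since on a disconnected compact space no map close to $\id$ is ergodic. Our models need not be homeomorphisms, so we do not recover the results of \cite{LT,CM}. We prove Theorem~\ref{thm3} only for the interval.
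\end{remark}

The article is organized as follows. Section~\ref{s:thm1} derives Theorem~\ref{thm1} from Theorem~\ref{thm2}. Section~\ref{s:col} constructs the symbolic codings used in the proofs of Theorems~\ref{thm2} and~\ref{thm3}, which occupy Sections~\ref{s:thm2} and~\ref{s:thm3}. Section~\ref{s:attr} gives an application to pseudo-arc attractors.

\section{Proof of Theorem~\ref{thm1}}\label{s:thm1}

Let $\End$ be the set of measurable $\lambda$-preserving self-maps of $M$, taken mod $0$, with the metric $\|S-S'\|_1:=\int|S-S'|\,d\lambda$. We write $\|\cdot\|_\infty$ for the essential supremum. The inclusion $\Cl(M)\to\End$ is continuous. On $\Aut$ this metric induces the weak topology. Being completely metrizable, $\Aut$ is a $G_\delta$ subset of $\End$.

Recall from \cite{Ha} that a generic automorphism is aperiodic, and that every aperiodic automorphism has a dense conjugacy class. Consequently, an analytic conjugation-invariant subset of $\Aut$ is either meager or residual (see \cite{GK}, or \cite[Theorems 8.46 and 21.6]{Ke}). The next lemma is an instance of the Vaught transform \cite{Va}.

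\begin{lemma}\label{l:vaught}
Every conjugation-invariant residual set $A\subset\Aut$ contains a conjugation-invariant dense $G_\delta$ set.
\end{lemma}

\begin{proof}
Take dense open sets $O_n$ with $\bigcap_nO_n\subset A$, and a countable base $\{W_k\}$ of non-empty open subsets of $\Aut$. Then
\[
D:=\bigcap_{n,k}\ \bigcup_{\psi\in W_k}\psi^{-1}O_n\psi
\]
is a dense $G_\delta$ set. We have $T\in D$ exactly when all the open sets $\{\psi:\psi T\psi^{-1}\in O_n\}$ are dense. Conjugating $T$ translates these sets, so $D$ is invariant. By Baire's theorem each $T\in D$ has a conjugate in $\bigcap_nO_n$, so $D\subset A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Assume (1). We follow the scheme of \cite{Al}. By Lemma~\ref{l:vaught} the property holds on a conjugation-invariant dense $G_\delta$ set $D\subset\Aut$. This set is $G_\delta$ in $\End$, so $D\cap\Cl(M)$ is $G_\delta$ in $\Cl(M)$. Moreover $D$ contains an aperiodic $T$, and hence all models of $T$. They are dense by Theorem~\ref{thm2}, which proves (2). Clearly (2) implies (3).

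Assume that the property holds on a non-meager Borel set $H\subset\Cl(M)$, and put
\[
A:=\{\psi f\psi^{-1}:\ \psi\in\Aut,\ f\in H\cap\Aut\}.
\]
This set is analytic and conjugation-invariant. Suppose that it is meager. Apply the implication (1)$\Rightarrow$(2) to the property of being isomorphic to an element of $\Aut\setminus A$. It shows that a generic $f\in\Cl(M)$ lies in $\Aut\setminus A$. But no $f\in H$ does, a contradiction. Thus $A$ is residual, and (1) follows.
\end{proof}

\section{Constructions of colorings}\label{s:col}

Let $G$ be a finite directed graph with vertex set $V$. It is \emph{primitive} if there is $\ell\ge1$ such that any vertex is joined to any vertex by paths of all lengths $k\ge\ell$. A \emph{loop} of length $L$ is an $L$-periodic sequence $(\gamma_j)_{j\in\Z}$ of vertices with $\gamma_{j+1}\to\gamma_j$; note the backward indexing. A primitive graph has loops of every sufficiently large length which use all the edges.

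A \emph{$G$-coloring} of a system $T$ is a measurable map $c:X\to V$ with $c(x)\to c(Tx)$ a.e. It is \emph{full} if each edge occurs as $(c(x),c(Tx))$ on a set of positive measure.

By a \emph{partition} we mean a finite partition $\P=\{P_v\}_{v\in V}$ of $M$ into non-empty Borel sets. For a closed set $R\subset M\times M$, the graph $G(R,\P)$ has an edge $v\to w$ when $\overline{P_v}\times\overline{P_w}$ meets $R$. If $R$ is the graph of a continuous map $g$, we write $G(g,\P)$.

\begin{lemma}\label{l:prim}
If there is $S\in\End$ with $(x,Sx)\in R$ a.e., then $G(R,\P)$ is primitive.
\end{lemma}

\begin{proof}
Both projections of $R$ are closed and of full measure, so they equal $M$. For non-empty $A\subset V$, let $A^+$ be the set of successors of vertices of $A$, and put $F_A:=\bigcup_{v\in A}\overline{P_v}$. The set
\[
E:=\{y:(x,y)\in R\text{ for some }x\in F_A\}
\]
is closed and non-empty. Since $F_A\subset S^{-1}E$ mod $0$, we have $\lambda(E)\ge\lambda(F_A)$. If $E=M$, in particular if $A=V$, then $A^+=V$. Otherwise $F_{A^+}$ contains an open neighborhood of $E$, which differs from $E$ because $M$ is connected. As $\lambda$ has full support, $\lambda(F_{A^+})>\lambda(F_A)$. Hence the iteration of $A\mapsto A^+$ reaches $V$ and stays there.
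\end{proof}

Call $U\subset X$ \emph{$n$-separated} if $U\cap T^{-k}U=\emptyset$ for $1\le k\le n$. A measurable set with no periodic points of period at most $n$ is a countable disjoint union of $n$-separated sets. Indeed, if we identify $X$ with $I$, it is covered by the sets $J\setminus\bigcup_{k=1}^nT^{-k}J$, where $J$ runs over the rational intervals. Let $X_p$ denote the set of points of least period $p$. Since $X_p\subset T^{-1}X_p$, these two sets agree mod $0$.

The next lemma handles the main difficulty caused by non-invertibility: a change of color at one point must be absorbed along its whole tree of preimages.

\begin{lemma}\label{l:full}
Let $G$ be primitive, let $c$ be a $G$-coloring of a system $T$ of infinite order, and let $\eta>0$. There is a full $G$-coloring $c'$ with $\mu(c'\ne c)<\eta$.
\end{lemma}

\begin{proof}
Suppose first that a.e.\ point is periodic. Then $\mu(X_p)>0$ for some $p$ so large that there is a loop $\gamma$ of length $p$ using all edges. Take a $(p-1)$-separated set $C\subset X_p$ with $0<\mu(C)<\eta/p$. Put $c':=\gamma_k$ on $T^{-k}C$ for $0\le k<p$, and $c':=c$ elsewhere. This works because $T^{-p}C=C$ mod $0$.

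Otherwise there is a vertex $v$ such that the non-periodic points of $Y:=\{c=v\}$ have positive measure. Fix a loop $\gamma$ with $\gamma_0=v$ using all edges, and let $L$ be its length. For $x\in X$ define
\[
K(x):=\{k\ge1:\ T^kx\in Y,\text{ and }T^ix\notin Y\text{ whenever }1\le i<k,\ L\mid k-i\}.
\]
This set has at most $L$ elements. Directly from the definition,
\begin{itemize}
\item[(i)] if $k\in K(x)$ and $0\le j<k$, then $k-j\in K(T^jx)$;
\item[(ii)] if $k\in K(Tx)$ and $k+1\notin K(x)$, then $L\mid k$ and $Tx\in Y$.
\end{itemize}
Choose $n$ so large that $E:=\{x:K(x)\subset[1,n]\}$ has measure greater than $1-\eta/2$ and the non-periodic points of $Y\cap E$ have positive measure. Take an $n$-separated set $C\subset Y\cap E$ with $0<\mu(C)<\eta/(2n)$, and let
\[
D:=\{x:\ T^kx\in C\text{ for some }k\in K(x)\}.
\]
Then $\mu(D)\le\mu(X\setminus E)+n\mu(C)<\eta$, and $C\cap D=\emptyset$. For $x\in D$ the number $k=k(x)$ is unique: if $k<k'$ both qualified, (i) would give $T^kx\in C\cap D$. Put $c'(x):=\gamma_{k(x)}$ on $D$ and $c':=c$ elsewhere.

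Let $x\in D$ and $k=k(x)$. Then $c'(Tx)=\gamma_{k-1}$. This follows from (i) if $k\ge2$, and from $Tx\in C\subset Y\setminus D$ if $k=1$. Hence $c'(x)\to c'(Tx)$.

Let $x\notin D$. If $Tx\in D$, then (ii) gives $c'(Tx)=\gamma_0=c(Tx)$. So neither $x$ nor $Tx$ has changed color.

Thus $c'$ is a coloring. For $1\le k\le L$, every $x\in T^{-k}C$ lies in $D$ and has $k(x)=k$. Hence every edge $\gamma_k\to\gamma_{k-1}$ occurs with positive measure.
\end{proof}

Call a probability vector on $V$ \emph{stationary} if it equals both marginals of some probability vector on the edges of $G$.

\begin{lemma}\label{l:paint}
Let $G$ be primitive and $\eta>0$. There is $n$ with the following property. If $T$ is a system with $\mu(X_p)=0$ for all $p\le n$, and $q$ is stationary, then $T$ has a $G$-coloring $c$ with $\sum_v|\mu(c=v)-q_v|<\eta$.
\end{lemma}

\begin{proof}
A non-negative circulation on a finite graph is a non-negative combination of cycles. So $q$ is a convex combination of vertex frequency vectors of loops. Traverse these loops many times in suitable proportions, and join them by paths of length $\ell$. This gives one loop $\gamma$ whose frequency vector is within $\eta/2$ of $q$ in the sum norm. By compactness finitely many loops serve all $q$. Let $L_0$ bound their lengths, and take $n\ge\ell$ with $(2\ell+L_0)/n<\eta/2$.

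Partition $X$ mod $0$ into $n$-separated sets $U_1,U_2,\dots$. Define $i(x)$ by $x\in U_{i(x)}$, and put $i^*(x):=\min_{k\ge0}i(T^kx)$. We have $i^*\circ T\ge i^*$, with equality a.e.\ because $T$ preserves $\mu$. Therefore a.e.\ orbit visits $B:=\{i=i^*\}$, and $B$ is $n$-separated mod $0$. In particular $\mu(B)\le1/n$. Let $r(x):=\min\{k\ge0:T^kx\in B\}$.

For each $w\in V$ fix a path $\gamma_\ell=\beta^w_\ell\to\beta^w_{\ell-1}\to\dots\to\beta^w_0\to w$. If $r(x)\ge\ell$, put $c(x):=\gamma_{r(x)}$. If $r(x)<\ell$, then $y:=T^{r(x)+1}x$ has $r(y)\ge n\ge\ell$, so $c(y)$ is already defined, and we put $c(x):=\beta^{c(y)}_{r(x)}$. Since $r(Tx)=r(x)-1$ outside $B$, this is a coloring.

The numbers $\mu(r=k)$ are non-increasing, as $\{r=k+1\}\subset T^{-1}\{r=k\}$. Let $L\le L_0$ be the length of $\gamma$, and put $b_j:=\mu(r\equiv j\bmod L)$. Then
\[
b_0\ge b_1\ge\dots\ge b_{L-1}\ge b_0-\mu(B),
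\]
so $|b_j-1/L|\le1/n$. Also $\mu(r<\ell)\le\ell/n$. Hence the distribution of $c$ is within $(2\ell+L)/n<\eta/2$ of the frequency vector of $\gamma$.
\end{proof}

We shall use the weighted form of Hall's marriage theorem, a case of the max-flow min-cut theorem. Let $(a_j)$ and $(b_k)$ be finite families of non-negative numbers, and let some pairs $(j,k)$ be \emph{allowed}. Suppose that for each set $A$ of indices, $\sum_{j\in A}a_j$ is at most the sum of the $b_k$ over all $k$ allowed with some $j\in A$. Then there are $t_{jk}\ge0$, vanishing off the allowed pairs, with $\sum_kt_{jk}=a_j$ and $\sum_jt_{jk}\le b_k$.

\begin{proposition}\label{p:start}
Let $T$ have infinite order, and let $g\in\Cl(M)$ satisfy \eqref{e:H}. For every partition $\P$ and every $\eta>0$ there is a $G(g,\P)$-coloring $c$ of $T$ with $\sum_v|\mu(c=v)-\lambda(P_v)|<\eta$.
\end{proposition}

\begin{proof}
The graph is primitive by Lemma~\ref{l:prim}. Take $n$ from Lemma~\ref{l:paint}. Let $M_k$ be the set of points of least period $k$ for $g$. For $p,k\le n$ put $a_p:=\mu(X_p)$ and $b_k:=\lambda(M_k)$, and allow $(p,k)$ when $k\mid p$. By \eqref{e:H}, Hall's theorem provides numbers $t_{pk}$. The measure
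\[
\lambda_p:=\sum_{k:\,b_k>0}\frac{t_{pk}}{b_k}\,\lambda|_{M_k}
\]
is $g$-invariant, has mass $a_p$, and is carried by $\Fix(g^p)$. Moreover $\lambda':=\lambda-\sum_{p\le n}\lambda_p$ is a non-negative invariant measure.

Let $p\le n$ and $a_p>0$. Take a measurable set $D_p\subset X_p$ meeting each orbit in $X_p$ once. Since $\mu$ is non-atomic, some map $\psi:D_p\to\Fix(g^p)$ sends $\mu|_{D_p}$ to $\lambda_p/p$. Extend it to $X_p$ by $\psi(T^jx):=g^j\psi(x)$, and define $c(x)$ by $\psi(x)\in P_{c(x)}$. This colors $X_p$ and gives mass $\lambda_p(P_v)$ to the color $v$.

The rest of $X$ is invariant mod $0$ and has measure $a:=\lambda'(M)$, which is positive as $T$ has infinite order. The vector $(\lambda'(P_v)/a)_v$ is stationary, with edge weights $\lambda'(P_v\cap g^{-1}P_w)/a$. We color the rest of $X$ by Lemma~\ref{l:paint}.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{s:thm2}

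We construct conjugates of $T$ which are closer and closer to continuous maps in $\|\cdot\|_\infty$. Uniform approximation by conjugates and Lusin-type approximation are also the tools of \cite{Al,AP}. Here they are iterated, and the intermediate continuous maps need not preserve $\lambda$. The first lemma turns closeness in measure into uniform closeness.

\begin{lemma}\label{l:match}
Let $(N,d)$ be a connected totally bounded metric space and let $\delta>0$. Let $\xi:M\to N$ be measurable, with $\lambda(\xi\in B)>0$ for every open ball $B$ of radius $\delta$. Then there is $\eta>0$ with the following property. If $(X,\mu)$ is a non-atomic standard probability space and a measurable map $\zeta:X\to N$ satisfies
\begin{equation}\label{e:close}
\mu(\zeta\in E)\le\lambda(\dist(\xi,E)\le\delta)+\eta\quad\text{for all Borel }E\subset N,
\end{equation}
then there is an isomorphism $\theta:(X,\mu)\to(M,\lambda)$ with $d(\xi\circ\theta,\zeta)\le14\delta$ a.e.
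\end{lemma}

\begin{proof}
Take a maximal family of points with mutual distances at least $2\delta$, and assign each point of $N$ to the first nearest one. This divides $N$ into finitely many Borel sets $Q_j$ of diameter at most $4\delta$, each containing an open ball of radius $\delta$. Put
\[
a_j:=\mu(\zeta\in Q_j),\qquad b_j:=\lambda(\xi\in Q_j),\qquad \eta:=\min_jb_j>0 .
\]
For a non-empty set $A$ of indices, let $A'$ consist of all $k$ with $\dist(Q_j,Q_k)\le\delta$ for some $j\in A$. We claim that $\sum_{j\in A}a_j\le\sum_{k\in A''}b_k$. This is trivial if $A'$ contains all indices. Otherwise $A''\supsetneq A'$ by connectedness, and \eqref{e:close} gives
\[
\sum_{j\in A}a_j\le\sum_{k\in A'}b_k+\eta\le\sum_{k\in A''}b_k .
\]
Hall's theorem yields $t_{jk}\ge0$, vanishing unless $k\in\{j\}''$. Their marginals are exactly $(a_j)$ and $(b_k)$, since both families have sum $1$. Cut each set $\zeta^{-1}Q_j$ and each set $\xi^{-1}Q_k$ into pieces of measures $t_{jk}$, and let $\theta$ map corresponding pieces isomorphically. Then $d(\xi\circ\theta,\zeta)\le3\cdot4\delta+2\delta$ a.e.
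\end{proof}

\begin{lemma}\label{l:iso}
Let the elements of a partition $\P$ have diameter at most $\sigma$. There is $\eta>0$ such that for every measurable $c:X\to V$ with $\sum_v|\mu(c=v)-\lambda(P_v)|<\eta$ there is an isomorphism $\phi:(X,\mu)\to(M,\lambda)$ with
\[
|\phi(x)-y|\le15\sigma\quad\text{for a.e.\ }x\text{ and all }y\in\overline{P_{c(x)}} .
\]
\end{lemma}

\begin{proof}
Pick $z_v\in P_v$. Apply Lemma~\ref{l:match} with $N=M$, $\delta=\sigma$, $\xi=\id$ and $\zeta(x)=z_{c(x)}$. Condition \eqref{e:close} holds because $\mu(\zeta\in E)\le\sum_{z_v\in E}\lambda(P_v)+\eta$.
\end{proof}

Let $\pi$ retract a neighborhood of $M$ onto $M$. For each $\eps>0$ fix $\delta(\eps)\in(0,\eps)$ such that, whenever $y,y'\in M$ and $|y-y'|\le\delta(\eps)$, the \emph{short path} $t\mapsto\pi((1-t)y+ty')$ is defined and stays at distance less than $\eps$ from $y$.

Give $M\times M$ the maximum metric. For a continuous map $f:M\to M$, let $N(f,\eps)$ be the set of pairs $(x,y)$ such that some path in $M$ from $f(x)$ to $y$ stays at distance less than $\eps$ from $f(x)$. This set contains all pairs with $|y-f(x)|\le\delta(\eps)$. It is open in $M\times M$, as one sees by attaching short paths at both ends of a given path. It is connected, because its vertical fibers are path-connected and meet the graph of $f$.

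\begin{lemma}\label{l:lusin}
Let $N=N(f,\eps)$, and let $S:M\to M$ be measurable with $(x,Sx)\in N$ a.e. For all $\tau,\eta>0$ there is a continuous map $\tilde f:M\to M$ with graph in $N$ such that $\lambda(|\tilde f-S|\ge\tau)<\eta$.
\end{lemma}

\begin{proof}
Let $(x_0,y_0)\in N$. There is a path $\alpha$ from $f(x_0)$ to $y_0$ with $\{x_0\}\times\alpha\subset N$. Take an open neighborhood $U$ of $x_0$ such that $U\times\alpha\subset N$ and $|f-f(x_0)|\le\delta(\eps)$ on $U$. For $x\in U$, follow the short path from $f(x)$ to $f(x_0)$ and then $\alpha$. This defines a continuous map $H:U\times[0,1]\to M$ with
\[
H(x,0)=f(x),\qquad H(x,1)=y_0,\qquad (x,H(x,t))\in N .
\]
Countably many of the open sets $U\times\{y:|y-y_0|<\tau\}$ cover $N$. By inner regularity of $\lambda$, there are finitely many such triples $(U_i,y_i,H_i)$ and disjoint compact sets $K_i\subset U_i$ such that $|S-y_i|<\tau$ on $K_i$ and $\lambda(\bigcup_iK_i)>1-\eta$. Choose continuous functions $u_i:M\to[0,1]$ with pairwise disjoint compact supports contained in $U_i$, and with $u_i=1$ on $K_i$. Put $\tilde f(x):=H_i(x,u_i(x))$ on the support of $u_i$, and $\tilde f:=f$ elsewhere.
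\end{proof}

\begin{proposition}\label{p:step}
Let $S\in\End$ have infinite order, and let $f:M\to M$ be continuous with $\|S-f\|_\infty\le\delta(\eps)$. For every $\beta>0$ there are $\psi\in\Aut$ and a continuous map $\tilde f:M\to M$ such that
\[
\rho(f,\tilde f)<\eps,\qquad\|\psi-\id\|_1<\beta,\qquad\|\psi S\psi^{-1}-\tilde f\|_\infty<\beta .
\]
\end{proposition}

\begin{proof}
Put $N:=N(f,\eps)$ and $\tau:=\beta/60$.

{\bf I.~Spreading the graph of $S$ over $N$.}
Take a finite set $F\subset N$ such that every point of $N$ is at distance less than $\tau$ from $F$. The set
\[
R:=F\cup\{(x,y):|y-f(x)|\le\delta(\eps)\}
\]
is a compact subset of $N$. Choose $0<\sigma<\tau/15$ such that the closed $15\sigma$-neighborhood of $R$ in $M\times M$ lies in $N$. Choose a partition $\P$ into sets of diameter at most $\sigma$. The graph $G(R,\P)$ is primitive by Lemma~\ref{l:prim}, and the rule $x\in P_{c(x)}$ defines a coloring $c$ of $S$.

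By Lemma~\ref{l:full} there is a full coloring $c'$ with $\lambda(c'\ne c)$ as small as we please. We require that $\lambda(c'\neq c)\operatorname{diam}M<\tau$ and that Lemma~\ref{l:iso} applies to $c'$. We obtain $\phi\in\Aut$ with $\|\phi-\id\|_1<2\tau$ such that, for a.e.\ $x$, the pair $(\phi(x),\phi(Sx))$ is within $15\sigma$ of every point of $\overline{P_{c'(x)}}\times\overline{P_{c'(Sx)}}$.

This rectangle meets $R$, so the pair lies in $N$. As $c'$ is full, each point of $F$ lies in this rectangle for a set of $x$ of positive measure. Put $S_1:=\phi S\phi^{-1}$ and $\xi(x):=(x,S_1x)$. It follows that $\xi$ takes values in $N$ a.e., and that $\lambda(\xi\in B)>0$ for every open ball $B$ of radius $2\tau$ in $N$.

{\bf II.~A choice of $\tilde f$.}
Let $\eta$ be given by Lemma~\ref{l:match} for $\xi$ and $\delta=2\tau$. Let $\tilde f$ be given by Lemma~\ref{l:lusin} for $S_1$, $\tau$ and $\eta$. Its graph lies in $N$, so $\rho(f,\tilde f)<\eps$.

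{\bf III.~Removing the exceptional set.}
The map $\zeta(x):=(x,\tilde f(x))$ is within $\tau$ of $\xi$ outside a set of measure less than $\eta$, so it satisfies \eqref{e:close}. Hence there is $\theta\in\Aut$ with
\[
\|\theta-\id\|_\infty\le28\tau,\qquad\|S_1\theta-\tilde f\|_\infty\le28\tau .
\]
Then also $\|\theta^{-1}-\id\|_\infty\le28\tau$. For $\psi:=\theta^{-1}\phi$ we get $\|\psi-\id\|_1<30\tau<\beta$ and
\[
\|\psi S\psi^{-1}-\tilde f\|_\infty=\|\theta^{-1}S_1\theta-\tilde f\|_\infty\le56\tau<\beta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose that models $f_n$ of $T$ converge uniformly to $g$. The measure of each set $E_n:=\bigcup_{k\in K}\Fix(f_n^k)$ equals the left side of \eqref{e:H}. A point lying in infinitely many $E_n$ lies in $\bigcup_{k\in K}\Fix(g^k)$. So \eqref{e:H} follows from Fatou's lemma.

Conversely, assume \eqref{e:H}. We may take $(X,\mu)=(M,\lambda)$. Fix $\eps>0$ and put $\eps_n:=2^{-n}\eps$. Take a partition $\P$ into sets of diameter at most $\sigma$. Proposition~\ref{p:start} gives a $G(g,\P)$-coloring $c$ of $T$ to which Lemma~\ref{l:iso} applies. Let $\phi_1\in\Aut$ be the resulting isomorphism. For a.e.\ $x$ there is $y\in\overline{P_{c(x)}}$ with $g(y)\in\overline{P_{c(Tx)}}$, and then
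\[
|\phi_1(x)-y|\le15\sigma,\qquad|\phi_1(Tx)-g(y)|\le15\sigma .
\]
If $\sigma$ is small enough, uniform continuity of $f_1:=g$ gives the case $n=1$ of
\begin{equation}\label{e:ind}
\|\phi_nT\phi_n^{-1}-f_n\|_\infty\le\delta(\eps_n).
\end{equation}

Fix a complete metric on $\Aut$ compatible with its topology. Given \eqref{e:ind}, apply Proposition~\ref{p:step} to $\phi_nT\phi_n^{-1}$, $f_n$ and $\eps_n$. Put $f_{n+1}:=\tilde f$ and $\phi_{n+1}:=\psi\phi_n$. For small $\beta$, inequality \eqref{e:ind} holds for $n+1$, and $\phi_{n+1}$ is within $2^{-n}$ of $\phi_n$ in the complete metric.

Thus $\phi_n$ converges to some $\phi\in\Aut$, and $f_n$ converges uniformly to a continuous map $f$ with $\rho(f,g)\le\eps$. By \eqref{e:ind} we have $\|\phi_nT-f_n\phi_n\|_1\to0$, so $\phi T=f\phi$ a.e. Hence $f$ preserves $\lambda$ and is a model of $T$.

It remains to check the last sentence of the theorem. Condition \eqref{e:H} always holds for $g=\id$, and it holds for every $g$ if $T$ is aperiodic. In particular $\Cl(M)$ contains an aperiodic map $g$. The first paragraph of the proof applies to any system, and shows that this $g$ is a limit of models of $T$ only if $T$ is aperiodic.
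\end{proof}

\section{Proof of Theorem~\ref{thm3}}\label{s:thm3}

For $m\ge2$, let $\P_m$ be a partition of $I$ into intervals with closures $I_v:=[\frac{v-1}m,\frac vm]$, $1\le v\le m$. In $G(f,\P_m)$ we have $v\to w$ exactly when $f(I_v)\cap I_w\ne\emptyset$. Call $f\in\Cl$ \emph{$m$-rich} if the interior of each $I_v$ contains two disjoint non-degenerate closed intervals $J_v^0,J_v^1$ such that
\[
J_w^b\subset\operatorname{int}f(J_v^a)\quad\text{whenever }v\to w\text{ and }a,b\in\{0,1\}.
\]
Robust coverings of a similar kind are used in \cite{BCOT1} to prove generic shadowing. Let $\U$ be the set of maps which are $m$-rich for infinitely many $m$.

\begin{lemma}\label{l:rich}
The set $\U$ is a dense $G_\delta$ subset of $\Cl$.
\end{lemma}

\begin{proof}
A small perturbation creates no new edges and preserves the above inclusions, so $m$-richness is an open condition. It remains to approximate a given $g\in\Cl$ within $\eps$ by $m$-rich maps with $m$ arbitrarily large.

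We use the window perturbations of \cite{BT}. For odd $k$, the \emph{$k$-fold map} of a closed interval $K$ fixes its endpoints and has $k$ affine laps of equal length, each mapped onto $K$. It preserves $\lambda|_K$.

Divide $I$ into equal closed intervals $K_1,\dots,K_s$ such that each $g(K_i)=[a_i,b_i]$ has length less than $\eps/2$. Note that $a_i<b_i$, as $g$ preserves $\lambda$. Let $D$ be the set of those $a_i,b_i$ which lie in $(0,1)$. Choose $0<\eta<\eps/4$ such that the intervals $[d-\eta,d+\eta]$, $d\in D$, are pairwise disjoint, lie in $(0,1)$, and have irrational endpoints. Let $Z$ be the $3$-fold map on each of them and the identity elsewhere. Then
\[
L_i:=Z(g(K_i))=[a_i-\eta,b_i+\eta]\cap I .
\]
In particular, no point is both a left endpoint of some $L_i$ and a right endpoint of some $L_j$.

Let $m$ be a multiple of $s$, so large that each $I_w$ contains at most one of the points $d\pm\eta$. Such a point is interior to $I_w$. Hence all the $L_i$ which meet $I_w$ contain a common non-degenerate subinterval of $I_w$. Choose $J_w^0$ and $J_w^1$ in its interior.

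Finally, let $W$ be the $k$-fold map on each $K_i$, with $k$ so large that every $J_v^a$ contains a whole lap. Put $f:=Z\circ g\circ W\in\Cl$. If $I_v\subset K_i$, then $f(I_v)=f(J_v^a)=L_i$. So $f$ is $m$-rich, and $\rho(f,g)\le2\eta+\eps/2<\eps$.
\end{proof}

\begin{lemma}\label{l:code}
Let $f\in\U$ be $m$-rich, let $c$ be a $G(f,\P_m)$-coloring of a system $T$, and let $a:X\to\{0,1\}$ be measurable. There is a measurable map $\phi:X\to I$ with $f\circ\phi=\phi\circ T$ and $\phi(x)\in J_{c(x)}^{a(x)}$ a.e.
\end{lemma}

\begin{proof}
First note that every non-degenerate interval has an iterate of length greater than $1/2$. Indeed, it contains an element of $\P_{m'}$ for some $m'>4$ such that $f$ is $m'$-rich. By richness and Lemma~\ref{l:prim}, one of its iterates meets both $[0,1/m']$ and $[1-1/m',1]$.

Write $J_u:=J_v^b$ for a letter $u=(v,b)$. Call a word \emph{admissible} if the first coordinates of its letters form a path. If the image of a closed interval contains another closed interval, then some closed subinterval is mapped exactly onto the latter. So, by induction on $k$, we can choose closed intervals for all admissible words such that
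\[
J_{u_0\dots u_k}\subset J_{u_0\dots u_{k-1}},\qquad f(J_{u_0\dots u_k})=J_{u_1\dots u_k}.
\]
For an infinite admissible word, the $n$-th iterate of the interval $\bigcap_kJ_{u_0\dots u_k}$ lies in $J_{u_n}$, so it has length at most $1/2$. This interval is therefore a point. Let $\phi(x)$ be the point given by the word $u_k=(c(T^kx),a(T^kx))$.
\end{proof}

We now apply Baire's theorem in a space of factor maps, in the manner of Burton and Rothstein \cite{BR}, and then change coordinates as in \cite{LT}.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Fix $f\in\U$ and a system $T$ of infinite order. Let $\F$ be the set of measurable maps $\phi:X\to I$ with $f\circ\phi=\phi\circ T$ a.e. It is closed in $L^1(\mu)$, and it is non-empty because $f$ has a fixed point.

Let $\phi\in\F$, and let $f$ be $m$-rich. The element of $\P_m$ containing $\phi(x)$ defines a coloring $c$. For any coloring $c'$ and any $a$, Lemma~\ref{l:code} gives $\phi'\in\F$ with
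\begin{equation}\label{e:near}
\|\phi-\phi'\|_1\le1/m+\mu(c\ne c').
\end{equation}

{\bf I.~Full support.}
For a non-empty open interval $U\subset I$, the set of $\phi\in\F$ with $\mu(\phi\in U)>0$ is open. To see that it is dense, take $m$ so large that $U$ contains some $I_w$. Then use \eqref{e:near} with a full coloring $c'$ from Lemma~\ref{l:full}.

{\bf II.~Injectivity.}
For a measurable set $A\subset X$ and $k\in\N$, consider the set of $\phi\in\F$ such that $\|u\circ\phi-1_A\|_1<1/k$ for some continuous $u:I\to I$. It is open. To see that it is dense, use \eqref{e:near} with $c'=c$ and $a=1_A$. Then $u\circ\phi'=1_A$ for any continuous $u$ which equals $0$ on all $J_v^0$ and $1$ on all $J_v^1$.

{\bf III.~The conjugacy.}
Let $U$ run over the rational intervals, $A$ over a countable family separating the points of $X$, and $k$ over $\N$. The intersection $\F_0$ of the above sets is dense in $\F$. If $\phi\in\F_0$, then each $A$ agrees mod $0$ with the $\phi$-preimage of a Borel set, so $\phi$ is injective on a set of full measure. Thus $\phi$ is an isomorphism from $T$ to $(I,\nu,f)$, where $\nu:=\phi_*\mu$ is non-atomic and has full support. The function $h(t):=\nu([0,t])$ is then an increasing homeomorphism which sends $\nu$ to $\lambda$. Hence $h\circ f\circ h^{-1}$ is a model of $T$.

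If $T$ is aperiodic, then \eqref{e:H} holds for $g=f$. Apply Proposition~\ref{p:start} and Lemma~\ref{l:code} with $\eta=1/m$, along the values of $m$ for which $f$ is $m$-rich. This gives maps $\phi_n\in\F$ with $(\phi_n)_*\mu\to\lambda$ weakly. By density we may take $\phi_n\in\F_0$. The corresponding functions $h_n$ converge to $\id$ pointwise, and hence uniformly, since they are monotone.
\end{proof}

\section{Consequences for pseudo-arc attractors}\label{s:attr}

For $f\in\Cl$, let $\hat f$ be the shift homeomorphism of the inverse limit $\varprojlim(I,f)$. \v Cin\v c and Oprocha \cite[Theorems 1.1 and 1.6]{CO} proved that for generic $f$ this inverse limit is the pseudo-arc. They also constructed a disk homeomorphism $\Phi_f$ with an attractor $\Lambda_f$ on which $\Phi_f$ is topologically conjugate to $\hat f$. Let $\mu_f$ be the measure on $\Lambda_f$ induced by $\lambda$. It was observed in \cite{BCOT} that $\mu_f$ generically has zero entropy. Our results give more.

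\begin{corollary}
The following assertions hold.
\begin{enumerate}
\item If an ergodic property is generic in $\Aut$, then $(\Lambda_f,\mu_f,\Phi_f)$ has it for generic $f\in\Cl$.
\item For generic $f\in\Cl$, every invertible system of infinite order is isomorphic to $(\Lambda_f,\hat\nu,\Phi_f)$ for some invariant measure $\hat\nu$ with support $\Lambda_f$.
\end{enumerate}
\end{corollary}

\begin{proof}
An $f$-invariant measure $\nu$ induces an $\hat f$-invariant measure $\hat\nu$ whose coordinate marginals all equal $\nu$. The preimages of open sets under the coordinate projections form a base of the topology, so $\hat\nu$ has full support if $\nu$ does. If $f$ is invertible $\nu$-a.e., then each coordinate projection is an isomorphism of systems. Now (1) follows from Theorem~\ref{thm1}, and (2) follows from Theorem~\ref{thm3} with $\nu=(h^{-1})_*\lambda$.
\end{proof}

\begin{thebibliography}{99}

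\bibitem{AW} E.\ Akin, B.\ Weiss, {\em Invertibility, often}, arXiv:2603.26376.

\bibitem{Al} S.\ Alpern, {\em Generic properties of measure preserving homeomorphisms}, Ergodic Theory, Lecture Notes in Math.\ {\bf 729}, Springer, 1979, 16--27.

\bibitem{AP} S.\ Alpern, V.S.\ Prasad, {\em Typical dynamics of volume preserving homeomorphisms}, Cambridge Tracts in Math.\ {\bf 139}, Cambridge University Press, 2000.

\bibitem{BCOT1} J.\ Bobok, J.\ \v Cin\v c, P.\ Oprocha, S.\ Troubetzkoy, {\em Periodic points and shadowing for generic Lebesgue measure-preserving interval maps}, Nonlinearity {\bf 35} (2022), 2534--2557.

\bibitem{BCOT} J.\ Bobok, J.\ \v Cin\v c, P.\ Oprocha, S.\ Troubetzkoy, {\em Generic continuous Lebesgue measure-preserving interval maps are nowhere monotone but invertible a.e.}, Studia Math., online first; arXiv:2405.09917.

\bibitem{BT} J.\ Bobok, S.\ Troubetzkoy, {\em Typical properties of interval maps preserving the Lebesgue measure}, Nonlinearity {\bf 33} (2020), 6461--6479.

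\bibitem{BR} R.\ Burton, A.\ Rothstein, {\em Isomorphism theorems in ergodic theory}, technical report, Oregon State University, 1977.

\bibitem{CM} N.\ Chandgotia, T.\ Meyerovitch, {\em Borel subsystems and ergodic universality for compact $\Z^d$-systems via specification and beyond}, Proc.\ Lond.\ Math.\ Soc.\ {\bf 123} (2021), 231--312.

\bibitem{CO} J.\ \v Cin\v c, P.\ Oprocha, {\em Parametrized family of pseudo-arc attractors: physical measures and prime end rotations}, Proc.\ Lond.\ Math.\ Soc.\ {\bf 125} (2022), 318--357.

\bibitem{Ei} T.\ Eisner, {\em A generic transformation is invertible}, arXiv:2512.19893.

\bibitem{FW} S.\ Friedland, B.\ Weiss, {\em Generalized interval exchanges and the 2--3 conjecture}, Cent.\ Eur.\ J.\ Math.\ {\bf 3} (2005), 412--429.

\bibitem{GK} E.\ Glasner, J.L.\ King, {\em A zero-one law for dynamical properties}, Contemp.\ Math.\ {\bf 215} (1998), 231--242.

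\bibitem{Gu} P.-A.\ Guih\'eneuf, {\em Propri\'et\'es dynamiques g\'en\'eriques des hom\'eomorphismes conservatifs}, Ensaios Mat.\ {\bf 22} (2012); arXiv:1207.2348.

\bibitem{Ha} P.R.\ Halmos, {\em Lectures on ergodic theory}, Mathematical Society of Japan, 1956.

\bibitem{KS1} A.\ Katok, A.\ Stepin, {\em Approximations in ergodic theory}, Russian Math.\ Surveys {\bf 22} (1967), no.\ 5, 77--102.

\bibitem{KS2} A.\ Katok, A.\ Stepin, {\em Metric properties of measure preserving homeomorphisms}, Russian Math.\ Surveys {\bf 25} (1970), no.\ 2, 191--220.

\bibitem{Ke} A.S.\ Kechris, {\em Classical descriptive set theory}, Graduate Texts in Math.\ {\bf 156}, Springer, 1995.

\bibitem{Ki} J.L.\ King, {\em The generic transformation has roots of all orders}, Colloq.\ Math.\ {\bf 84/85} (2000), 521--547.

\bibitem{LT} D.A.\ Lind, J.-P.\ Thouvenot, {\em Measure-preserving homeomorphisms of the torus represent all finite entropy ergodic transformations}, Math.\ Systems Theory {\bf 11} (1977/78), 275--282.

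\bibitem{Pa} W.\ Parry, {\em In general a degree two map is an automorphism}, Contemp.\ Math.\ {\bf 135} (1992), 335--338.

\bibitem{Ro} V.A.\ Rokhlin, {\em Entropy of metric automorphism}, Dokl.\ Akad.\ Nauk SSSR {\bf 124} (1959), 980--983.

\bibitem{RS} T.\ de la Rue, J.\ de Sam Lazaro, {\em Une transformation g\'en\'erique peut \^etre ins\'er\'ee dans un flot}, Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.\ {\bf 39} (2003), 121--134.

\bibitem{Va} R.\ Vaught, {\em Invariant sets in topology and logic}, Fund.\ Math.\ {\bf 82} (1974), 269--294.

\end{thebibliography}
\end{document}
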